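\documentclass[a4paper,12pt]{article}
\usepackage[total={6.5in,8.8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cut}{cut}

\title{Sharp Asymptotics for the Number of\\ Pairwise Stable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the number of pairwise stable networks among $n$ individuals whose utilities are independent draws from an atomless distribution. Herings, Predtetchinski, and Seel (2026) showed that its expectation, divided by $c_n=2^{n(n-1)/2}(2/(n+1))^n$, has all its limit points in $[\sqrt e,e]$, and asked whether this ratio converges. We prove that the ratio increases strictly with $n$, converges to $\sqrt e$, and has a complete asymptotic expansion in powers of $1/n$.

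We then show that the number of pairwise stable networks is asymptotically Poisson, both in total variation and at the level of large deviations. In particular, the probability that there is no pairwise stable network is $\exp(-(1+o(1))\sqrt e\,c_n)$.

Finally, we show that with probability tending to one there are $n^{n/2}e^{O(n)}$ networks that are stable against deviations by arbitrary coalitions.
\end{abstract}

\section{Introduction}

The pairwise stability of Jackson and Wolinsky (1996) is the standard test of whether a social or economic network will persist. It asks that nobody wants to sever one of their links and that no two unlinked individuals both want to connect. Some utility profiles admit many such networks and others admit none. To find out what is typical, Herings, Predtetchinski, and Seel (2026), henceforth HPS, let the utility of each of $n$ individuals at each network be an independent draw from an atomless distribution. They compare the number $s_n$ of pairwise stable networks with
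\[
c_n=2^{\frac{n(n-1)}2}\big(\tfrac2{n+1}\big)^n,
\]
and their main asymptotic result is that the normalized number $s_n^*=s_n/c_n$ satisfies
\[
\sqrt e\le\liminf_{n\to\infty}\E(s_n^*)\le\limsup_{n\to\infty}\E(s_n^*)\le e.
\]
They ask whether $\E(s_n^*)$ converges and to what limit, and they point out that monotonicity of this sequence would give convergence. They also ask about the existence and the number of strongly stable networks. We know of no later work on these questions, and we address them in three groups of results.

The first group concerns the expectation. We prove that
\[
1=\E(s_1^*)<\E(s_2^*)<\E(s_3^*)<\cdots
\quad\text{and}\quad
\E(s_n^*)=\sqrt e\,\Big(1-\frac1{2n}+\frac3{8n^2}+O(n^{-3})\Big),
\]
where the expansion continues to every order. Hence $\sqrt e$, the asymptotic lower bound of HPS, is the least upper bound over all population sizes.

The limit comes from a change of variables that expresses the loss in the upper bound of HPS as the expectation of a bounded random variable. Monotonicity is more delicate, since the expansion says nothing about any particular $n$. We write the ratio of consecutive terms as an expectation over weighted tournaments. A negative correlation inequality then allows us to compare the score of one individual with a binomial random variable, and this comparison is accurate enough for every $n$.

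The second group concerns the distribution. HPS bound the variance of $s_n$ by $\binom n2^2\E(s_n)$, so that, by Chebyshev's inequality, the probability of non-existence is $O(n^4/c_n)$. We show that the variance is asymptotically equal to the mean, that the distribution of $s_n$ is exponentially close to a Poisson distribution, and that both tails have the Poisson large deviation rate. In particular,
\[
\pr(s_n=0)=\exp\big(-(1+o(1))\sqrt e\,c_n\big).
\]
These results rest on a bound for the probability that an arbitrary collection of networks is simultaneously pairwise stable.

The third group concerns strong stability in the sense of Dutta and Mutuswami (1997) and Jackson and van den Nouweland (2005). This requirement is usually regarded as too demanding for existence to be likely; see the survey of Gilles (2019). With random utilities, the number of strongly stable networks turns out to be $n^{n/2}e^{O(n)}$, both in expectation and with probability tending to one.

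Our approach has precedents in matching theory and in the theory of random games. Knuth (1976) writes the expected number of stable matchings as an integral, and Pittel (1989) finds its asymptotic value. For pure Nash equilibria of random games, Poisson and normal limits are obtained by Powers (1990), Rinott and Scarsini (2000), and Amiet, Collevecchio, Scarsini, and Zhong (2021). Baldi, Rinott, and Stein (1989) give a normal approximation for the number of local maxima of a random function on a graph. Bullinger and Kraiczy (2024) study stability in random hedonic games.

The large deviation results need more than these limit theorems provide. We use an inductive form of the cluster expansion that goes back to Dobrushin (1996). Scott and Sokal (2005) explain its relation to the Lov\'asz local lemma, and Zhang (2022) and Barvinok (2025) use cluster expansions and zero-free regions to estimate the probability that none of a family of events occurs.

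Section~2 sets out the model. Section~3 treats the expected number of pairwise stable networks and Section~4 the distribution of this number. Section~5 is about strong stability, and Section~6 lists what remains open.

\section{The Network Model with Random Utilities}

We use the notation of HPS. The individuals form the set $I_n=\{1,\dots,n\}$. The set $L_n$ of possible links consists of the $\ell_n=n(n-1)/2$ unordered pairs $ij$ of distinct individuals, and $G_n$ is the set of all networks $g\subseteq L_n$. We write $g\triangle ij$ for the network obtained from $g$ by deleting $ij$ if it is present and adding it otherwise. The Hamming distance $d(g,h)$ counts the links that lie in exactly one of $g$ and $h$, and $B_r(g)=\{h\in G_n:d(g,h)\le r\}$.

The utilities $u_i(g)$, for $i\in I_n$ and $g\in G_n$, are independent and uniform on $[0,1]$. Only rankings matter, so any other atomless distribution gives the same results. Ties have probability zero and are ignored.

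\begin{defn}[Jackson and Wolinsky (1996)]
The network $g\triangle ij$ \emph{dominates} $g$ if either $ij\in g$ and at least one of $i,j$ strictly prefers $g\triangle ij$ to $g$, or $ij\notin g$ and both do. A network $g$ is \emph{pairwise stable} if it is not dominated by $g\triangle ij$ for any $ij\in L_n$.
\end{defn}

Let $S_g$ be the event that $g$ is pairwise stable, and put
\[
p_g=\pr(S_g),\qquad s_n=\sum_{g\in G_n}1_{S_g},\qquad \lambda_n=\E(s_n),\qquad s_n^*=s_n/c_n .
\]
The next lemma collects the facts that we take from HPS. We include the short proof.

\begin{lem}[HPS]\label{lem:hps}
\begin{enumerate}
\item[(i)] It holds that $\lambda_n=\int_{[0,1]^n}\prod_{ij\in L_n}(v_i+v_j)\,dv$.
\item[(ii)] The event $S_g$ depends only on the utilities at the networks in $B_1(g)$. If $d(g,h)=1$, then $\pr(S_g\cap S_h)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on $u(g)=v$. The network $g\triangle ij$ fails to dominate $g$ with probability $v_iv_j$ if $ij\in g$, and with probability $v_i+v_j-v_iv_j$ otherwise, independently over the links. Summing the resulting products over $g$ and integrating gives (i). The first claim in (ii) is immediate. The second holds because, without ties, one of two adjacent networks dominates the other.
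\end{proof}

\section{The Expected Number of Pairwise Stable Networks}

In this section, we derive two exact expressions. The first yields the limit and the asymptotic expansion of $\E(s_n^*)$, and the second yields its monotonicity.

\subsection{Exact Expressions}

\begin{thm}\label{thm:exact}
Let $W_1,\dots,W_n$ be independent, each with density proportional to $(1+w)^{-n-1}$ on $[0,1]$. Then
\[
\E(s_n^*)=\big(1+\tfrac1n\big)^n\big(1-2^{-n}\big)^n\;\E\prod_{ij\in L_n}(1-W_iW_j).
\]
\end{thm}

\begin{proof}
Substitute $v_i=(1-w_i)/(1+w_i)$ in Lemma~\ref{lem:hps}(i). Since
\[
v_i+v_j=\frac{2(1-w_iw_j)}{(1+w_i)(1+w_j)}\quad\text{and}\quad |dv_i|=\frac{2\,dw_i}{(1+w_i)^2},
\]
we obtain
\[
\lambda_n=2^{\ell_n+n}\int_{[0,1]^n}\prod_{ij\in L_n}(1-w_iw_j)\prod_{i\in I_n}(1+w_i)^{-n-1}\,dw .
\]
Now use $\int_0^1(1+w)^{-n-1}dw=(1-2^{-n})/n$ and $c_n=2^{\ell_n+n}(n+1)^{-n}$.
\end{proof}

Replacing the product by $1$ recovers the upper bound of HPS.

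For the second expression, a \emph{tournament} assigns each pair $ij\in L_n$ to one of its two members. Let $X_i$ be one plus the number of pairs assigned to $i$. These are the seniority degrees of HPS, in a symmetric notation. Expanding the product gives
\begin{equation}\label{eq:tour}
\prod_{ij\in L_n}(v_i+v_j)=\sum_{\text{tournaments}}\ \prod_{i\in I_n}v_i^{X_i-1}.
\end{equation}
By Lemma~\ref{lem:hps}(i), the numbers $(\lambda_nX_1\cdots X_n)^{-1}$ define a probability distribution on tournaments. For the rest of this section, $(X_1,\dots,X_n)$ is drawn from this distribution.

Given the tournament, let $V_1,\dots,V_n$ be independent, where $V_i$ has distribution function $x^{X_i}$ on $[0,1]$. By \eqref{eq:tour}, the vector $V$ has density $\lambda_n^{-1}\prod_{ij}(v_i+v_j)$. Let $F_n$ be the distribution function of $V_1$. The $X_i$ are exchangeable and sum to $n+\ell_n$, so
\begin{equation}\label{eq:F}
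F_n(x)=\E(x^{X_1})\qquad\text{and}\qquad F_n'(1)=\E(X_1)=\frac{n+1}2 .
\end{equation}

\begin{thm}\label{thm:ratio}
For every $n\in\N$,
\[
\frac{\E(s_{n+1}^*)}{\E(s_n^*)}=\Big(\frac{n+2}{n+1}\Big)^n\,\E\prod_{i=1}^n\frac{2X_i+1}{2X_i+2}.
\]
\end{thm}

\begin{proof}
Apply \eqref{eq:F} with $n+1$ individuals, and evaluate the marginal density at $1$ directly:
\[
\frac{n+2}2=F_{n+1}'(1)=\frac{\lambda_n}{\lambda_{n+1}}\,\E\prod_{i=1}^n(1+V_i).
\]
Given the tournament, the factors $1+V_i$ are independent with means $(2X_i+1)/(X_i+1)$. The result follows because $c_{n+1}/c_n=\frac{2^{n+1}}{n+2}\big(\frac{n+1}{n+2}\big)^n$.
\end{proof}

\begin{exmp}
We have $\E(s_1^*)=1$. For $n=1$, the ratio in Theorem~\ref{thm:ratio} is $\frac32\cdot\frac34=\frac98$. For $n=2$, we have $\{X_1,X_2\}=\{1,2\}$ and the ratio is $\frac{16}9\cdot\frac34\cdot\frac56=\frac{10}9$. Thus $\E(s_2^*)=9/8$ and $\E(s_3^*)=5/4$, in agreement with the values computed by HPS. \hfill$\triangle$
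\end{exmp}

\subsection{Asymptotic Behavior of $\E(s_n^*)$}

Each $W_i$ is of order $1/n$ and $\sum_iW_i$ is close to $1$. The product in Theorem~\ref{thm:exact} is therefore close to $e^{-1/2}$. The next theorem makes this precise to every order.

\begin{thm}\label{thm:expansion}
It holds that $\lim_{n\to\infty}\E(s_n^*)=\sqrt e$. More precisely, there are rational numbers $\gamma_0=1$, $\gamma_1=-\frac12$, $\gamma_2=\frac38$, $\gamma_3,\dots$ such that, for every fixed $K\in\N$,
\[
\E(s_n^*)=\sqrt e\,\sum_{k=0}^{K-1}\frac{\gamma_k}{n^k}+O(n^{-K}).
\]
\end{thm}

\begin{proof}
For fixed $r\in\N$, extending the integral from $[0,1]$ to $[0,\infty)$ gives
\begin{equation}\label{eq:moments}
\E(W_1^r)=\frac{r!}{(n-1)(n-2)\cdots(n-r)}+O(2^{-n}).
\end{equation}
Put $R=K+1$ and $P_r=\sum_iW_i^r$, and define
\[
H=-\sum_{ij\in L_n}\ln(1-W_iW_j),\qquad
H_R=\sum_{r=1}^R\frac1r\sum_{ij\in L_n}(W_iW_j)^r=\sum_{r=1}^R\frac{P_r^2-P_{2r}}{2r}.
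\]
The density of $W_1$ is decreasing, so $\E(-\ln(1-W_1))\le1$. As $0\le H_R\le H$, we find
\[
0\le\E(e^{-H_R}-e^{-H})\le\ell_n\sum_{r>R}\frac{(\E W_1^r)^2}r\le\ell_n\,\E(W_1^{R+1})\,\E(-\ln(1-W_1))=O(n^{-K}).
\]
It is therefore enough to expand $\E(e^{-H_R})$.

By \eqref{eq:moments}, each moment of $nW_1$ is bounded in $n$. The usual expansion of the even moments of a sum of independent centered variables shows that, in every fixed $L_p$ norm,
\begin{equation}\label{eq:P}
P_r=O(n^{1-r})\qquad\text{and}\qquad P_r-\E(P_r)=O(n^{1/2-r}).
\end{equation}
Since $\E(P_1)=1+O(1/n)$, it follows that $H_R-\frac12=O(n^{-1/2})$ in every such norm. All derivatives of $e^{-x}$ are bounded by $1$ on $[0,\infty)$, so Taylor's theorem yields
\[
\E(e^{-H_R})=e^{-1/2}\sum_{k=0}^{2K-1}\frac{(-1)^k}{k!}\,\E\big(H_R-\tfrac12\big)^k+O(n^{-K}).
\]
Expand each moment on the right into monomials and group them by the pattern of equal indices. By \eqref{eq:moments}, each moment equals a rational function of $n$ with rational coefficients, up to an exponentially small error. These functions are bounded as $n\to\infty$, so they have power series in $1/n$. The same is true of $e^{-1}(1+1/n)^n$, again with rational coefficients. Theorem~\ref{thm:exact} now gives the expansion, with $\gamma_0=1$.

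To compute $\gamma_1$ and $\gamma_2$, take $K=3$ and omit exponentially small errors. With $\xi_i=W_i-\E(W_i)$, equation \eqref{eq:moments} gives
\[
\E(H_R)=\tfrac12+\tfrac1{2n}+\tfrac3{2n^2}+O(n^{-3}),\quad
\E(\xi_1^2)=\tfrac1{n^2}+\tfrac4{n^3}+O(n^{-4}),\quad
\E(\xi_1^3)=\tfrac2{n^3}+O(n^{-4}).
\]
Let $Y=H_R-\E(H_R)$, $A=\sum_i\xi_i$, and $Q=\sum_{ij\in L_n}\xi_i\xi_j$. By \eqref{eq:P}, in every fixed $L_p$ norm we have $A=O(n^{-1/2})$, $Q=O(n^{-1})$, and $Y=A+Q+O(n^{-5/2})$. Up to errors of order $n^{-5/2}$,
\[
\E Y^2=\E A^2+\E Q^2=\tfrac1n+\tfrac9{2n^2},\qquad
\E Y^3=\E A^3+3\,\E(A^2Q)=\tfrac5{n^2},\qquad
\E Y^4=\tfrac3{n^2}.
\]
Also $\E|Y|^5=O(n^{-5/2})$. A Taylor expansion around $\E(H_R)$ gives
\[
\ln\E(e^{-H_R})=-\E(H_R)+\tfrac1{2n}+\tfrac{17}{12n^2}+O(n^{-5/2})=-\tfrac12-\tfrac1{12n^2}+O(n^{-5/2}).
\]
Adding $n\ln(1+1/n)=1-\frac1{2n}+\frac1{3n^2}+O(n^{-3})$, we obtain $\ln\E(s_n^*)=\frac12-\frac1{2n}+\frac1{4n^2}+O(n^{-5/2})$. Hence $\gamma_1=-\frac12$ and $\gamma_2=\frac14+\frac18=\frac38$.
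\end{proof}

\subsection{Monotonicity of $\E(s_n^*)$}

To show that the ratio in Theorem~\ref{thm:ratio} exceeds one, we have to limit the dispersion of $X_1$. The main step is a correlation inequality. We prove it for a class of distributions that is closed under conditioning on coordinates.

A \emph{weight} is a continuous non-decreasing function $\omega$ on $[0,1]$ that is positive on $(0,1]$. Let $\mu_{N,\omega}$ be the distribution on $[0,1]^N$ with density proportional to
\[
\prod_{1\le i<j\le N}(v_i+v_j)\prod_{i=1}^N\omega(v_i).
\]

\begin{lem}\label{lem:negative}
Let $N\ge2$, let $\omega$ be a weight, and let $(V_1,\dots,V_N)$ have distribution $\mu_{N,\omega}$. If $\phi$ and $\psi$ are bounded and non-increasing, then $\Cov(\phi(V_1),\psi(V_2))\le0$.
\end{lem}

\begin{proof}
We use induction on $N$, for all weights at once. The density of $(V_1,V_2)$ at $(a,b)$ is proportional to $\omega(a)\omega(b)(a+b)R(a,b)$, where
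\[
R(a,b)=\int_{[0,1]^{N-2}}\prod_{j=3}^N(a+v_j)(b+v_j)\omega(v_j)\prod_{3\le i<j\le N}(v_i+v_j)\,dv .
\]
It suffices to prove that
\begin{equation}\label{eq:rr}
\frac{\partial^2\ln R(a,b)}{\partial a\,\partial b}\le\frac1{(a+b)^2},\qquad a,b\in(0,1).
\end{equation}
Indeed, \eqref{eq:rr} says that $\ln[(a+b)R(a,b)]$ has a non-positive mixed derivative, which is negative likelihood ratio dependence in the sense of Lehmann (1966). The law of $V_2$ given $V_1=a$ is then stochastically decreasing in $a$. Thus $\E(\psi(V_2)\mid V_1)$ is a non-decreasing function of $V_1$, and its covariance with $\phi(V_1)$ is non-positive.

For $N=2$ we have $R=1$, and \eqref{eq:rr} holds. Let $M=N-2\ge1$, and let $(Y_1,\dots,Y_M)$ have distribution $\mu_{M,\tilde\omega}$, where $\tilde\omega(y)=(a+y)(b+y)\omega(y)$. Differentiation under the integral sign and, if $M\ge2$, the induction hypothesis give
\[
\frac{\partial^2\ln R}{\partial a\,\partial b}
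=\Cov\Big(\sum_{j=1}^M\frac1{a+Y_j},\sum_{j=1}^M\frac1{b+Y_j}\Big)
\le M\Cov\Big(\frac1{a+Y_1},\frac1{b+Y_1}\Big).
\]
Write the density of $Y_1$ as $(a+y)(b+y)f(y)/Z$, where $f$ is a probability density on $[0,1]$ with mean $m$ and variance $\tau^2$. Then $Z=(a+m)(b+m)+\tau^2$, and the last covariance equals
\[
\frac1Z-\frac{(a+m)(b+m)}{Z^2}=\frac{\tau^2}{Z^2}.
\]
Moreover, $Z\ge m(1+m)(a+b)$, because
\[
(a+m)(b+m)-m(1+m)(a+b)=m^2(1-a)(1-b)+(1-m^2)ab\ge0 .
\]
So \eqref{eq:rr} follows once we show that
\begin{equation}\label{eq:tau}
M\tau^2\le m^2(1+m)^2 .
\end{equation}

The function $f$ is $\omega$ times a positive mixture of products $\prod_{j=2}^M(y+y_j)$ with $y_j\in[0,1]$. Each ratio $(y+y_j)/(1+y)$ is non-decreasing in $y$, and hence so is $f(y)/(1+y)^{M-1}$.

Suppose first that $M\le5$. Being non-decreasing, $f$ is a mixture of uniform densities on intervals $[1-\theta,1]$ with $\theta\in(0,1]$. Therefore $m\ge\frac12$ and
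\[
\tau^2=\tfrac13\E(\theta^2)-\tfrac14(\E\theta)^2\le\tfrac13\E\theta-\tfrac14(\E\theta)^2\le\tfrac19 .
\]
As $\frac59<\frac9{16}$, this gives \eqref{eq:tau}.

Suppose next that $M\ge6$. By the monotone likelihood ratio, $f$ stochastically dominates the density proportional to $(1+y)^{M-1}$ on $[-1,1]$. Under the latter density, $1-y$ has mean $2/(M+1)$ and second moment $8/((M+1)(M+2))$. Consequently $m\ge\frac57$ and
\[
M\tau^2\le\frac{8M}{(M+1)(M+2)}\le\frac67<m^2(1+m)^2 .\qedhere
\]
\end{proof}

The next lemma bounds the generating function of $X_1$ by that of a binomial random variable with the same mean. The passage from the density to the distribution function in its proof is a one-dimensional case of a principle of Borell (1975).

\begin{lem}\label{lem:binomial}
Let $n\in\N$ and $p=(n+1)/(2n)$. For every $x\in[0,1]$, it holds that
\[
\E(x^{X_1})\le\big(1-p(1-x)\big)^n .
\]
\end{lem}

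\begin{proof}
For $n=1$ both sides equal $x$. Let $N=n-1\ge1$ and $\rho=F_n'$. Up to a constant factor,
\[
\rho(x)=\int_{[0,1]^N}\prod_{j=1}^N(x+y_j)\prod_{1\le i<j\le N}(y_i+y_j)\,dy ,
\]
so $\rho$ and $\rho'$ are positive on $(0,1]$. Fix $x\in(0,1]$ and let $Y$ have distribution $\mu_{N,\omega}$ with $\omega(y)=x+y$. Then $\rho'(x)/\rho(x)=N\,\E\frac1{x+Y_1}$. If $N\ge2$, Lemma~\ref{lem:negative} gives
\[
\frac{\rho''(x)}{\rho(x)}=N(N-1)\,\E\frac1{(x+Y_1)(x+Y_2)}\le\frac{N-1}N\Big(\frac{\rho'(x)}{\rho(x)}\Big)^2 .
\]
The inequality between the outer terms also holds for $N=1$, where $\rho''=0$. It follows that
\[
\Big(\frac{\rho^2}{\rho'}\Big)'=2\rho-\frac{\rho^2\rho''}{(\rho')^2}\ge\frac n{n-1}\,\rho .
\]
Integrating and using $\rho^2/\rho'\ge0$, we obtain $F_nF_n''\le\frac{n-1}n(F_n')^2$. This means that $F_n^{1/n}$ is concave, so it lies below its tangent at $1$. By \eqref{eq:F}, this tangent is $1-p(1-x)$.
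\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:monotone}
The sequence $\E(s_n^*)$, $n\in\N$, increases strictly from $1$ to the limit $\sqrt e$. In particular,
\[
c_n\le\E(s_n)<\sqrt e\,c_n\qquad\text{for every }n\in\N,
\]
and neither constant can be improved.
\end{thm}

\begin{proof}
The limit was found in Theorem~\ref{thm:expansion}. Put $m=n+1\ge2$. By Theorem~\ref{thm:ratio}, Jensen's inequality, and exchangeability, it suffices to show that
\begin{equation}\label{eq:goal}
\E\ln\frac{2X_1+2}{2X_1+1}<\ln\Big(1+\frac1m\Big).
\end{equation}
Write $[k]_r=(k+1)\cdots(k+r)$. Applying the identity $\frac1{k+1-s}=\frac1{k+r}+\frac{s+r-1}{(k+r)(k+1-s)}$ for $r=1,2,3$, we get
\[
\frac1{k+1-s}=\frac1{[k]_1}+\frac s{[k]_2}+\frac{s(s+1)}{[k]_3}+\frac{s(s+1)(s+2)}{[k]_4}\cdot\frac{k+4}{k+1-s}.
\]
For $k\ge1$ and $0\le s\le\frac12$, the last fraction is at most $\frac{10}3$. Integrate over $s\in[0,\frac12]$ and use $\frac{25}{64}\cdot\frac{10}3<\frac{21}{16}$ to obtain
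\begin{equation}\label{eq:majorant}
\ln\frac{2k+2}{2k+1}\le\frac1{2[k]_1}+\frac1{8[k]_2}+\frac1{6[k]_3}+\frac{21}{16[k]_4},\qquad k\ge1 .
\end{equation}
By the beta integral and Lemma~\ref{lem:binomial},
\[
\E\frac1{[X_1]_r}=\int_0^1\E\big((1-y)^{X_1}\big)\frac{y^{r-1}}{(r-1)!}\,dy
\le\int_0^{1/p}(1-py)^n\frac{y^{r-1}}{(r-1)!}\,dy=\frac1{p^r[n]_r}.
\]
Since $X_1\ge1$ and $1/p=2(m-1)/m$, inequality \eqref{eq:majorant} bounds the left side of \eqref{eq:goal} by
\[
b(m)=\frac{m-1}{m^2}+\frac{(m-1)^2}{2m^3(m+1)}+\frac{4(m-1)^3}{3m^4(m+1)(m+2)}+\frac{21(m-1)^4}{m^5(m+1)(m+2)(m+3)} .
\]
The right side of \eqref{eq:goal} exceeds $\frac1m-\frac1{2m^2}+\frac1{3m^3}-\frac1{4m^4}$. Subtracting $b(m)$ from this expression leaves
\[
\frac{m^2\big[m(6m^2-147m+1208)-1685\big]+1038m-252}{12m^5(m+1)(m+2)(m+3)} .
\]
The quadratic $6m^2-147m+1208$ always exceeds $307$, so the square bracket is positive for $m\ge6$. For $m=2,3,4,5$, the bracket equals $191$, $778$, $1179$, and $1430$. The numerator is thus positive for all integers $m\ge2$, which proves \eqref{eq:goal}.
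\end{proof}

\section{The Distribution of the Number of Pairwise Stable Networks}

In this section, we first bound the probability that several networks are pairwise stable together. We use this bound to approximate the generating function of $s_n$, and then draw the consequences. Throughout, $n\ge4$ and
\[
q_n=(3/4)^{\lfloor n/2\rfloor-2},\qquad\varepsilon_n=20\,\ell_n^2\,q_n .
\]
The sequence $\varepsilon_n$ tends to zero exponentially fast.

\subsection{Simultaneous Stability}

For $C\subseteq G_n$, write $S_C=\bigcap_{h\in C}S_h$. The events $S_h$ are in general dependent for nearby networks. Nevertheless, each additional network costs an exponentially small factor, whatever the shape of $C$.

\begin{lem}\label{lem:joint}
Let $g\in C\subseteq G_n$. Then $p_g\le q_n$ and $\pr(S_C)\le p_g\,q_n^{|C|-1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hps}(ii), we may assume that distinct members of $C$ are at distance at least $2$. Fix a set $M$ of $\lfloor n/2\rfloor$ pairwise disjoint links. For $h\in C$ and $ij\in M$, let $A_{h,ij}$ be the event that $h\triangle ij$ does not dominate $h$. It has probability $\frac14$ or $\frac34$, and depends only on the utilities of $i$ and $j$ at $h$ and $h\triangle ij$.

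These events are mutually independent. Different links in $M$ involve different individuals, and for a fixed link the pairs $\{h,h\triangle ij\}$, $h\in C$, are disjoint. Taking $h=g$ gives $p_g\le(3/4)^{|M|}\le q_n$.

If $h\in C\setminus\{g\}$, then $h\notin B_1(g)$, and $h\triangle ij\in B_1(g)$ for at most two links $ij$. Discard the events $A_{h,ij}$ for these links. At least $|M|-2$ events remain for each such $h$, and they are jointly independent of $S_g$. As $S_C$ implies $S_g$ and all the remaining events, the bound follows.
\end{proof}

\subsection{The Generating Function}

A Poisson random variable $\Pi$ with mean $\lambda_n$ satisfies $\E(1+t)^\Pi=e^{\lambda_nt}$. The next theorem shows that $s_n$ comes close to this identity on a disc of exponentially large radius. The proof follows the inductive scheme of Dobrushin (1996), with Lemma~\ref{lem:joint} as its input.

\begin{thm}\label{thm:pgf}
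On the complex disc $|t|\le1/\varepsilon_n$, the polynomial $\E(1+t)^{s_n}$ has no zeros. Its analytic logarithm that vanishes at $t=0$ satisfies
\[
\big|\ln\E(1+t)^{s_n}-\lambda_nt\big|\le\varepsilon_n\lambda_n|t|^2 .
\]
\end{thm}

\begin{proof}
Put $D=\ell_n^2$ and $\eta=Dq_n|t|$, so that $\eta\le\frac1{20}$. Every ball $B_2(g)$ has $1+\ell_n+\binom{\ell_n}2\le D$ elements.

Join two distinct networks if their distance is at most $2$, and call a connected set in this graph a \emph{cluster}. At most $(4D)^{k-1}$ clusters of size $k$ contain a given network. Indeed, a spanning tree of such a cluster has one of at most $4^{k-1}$ shapes as a rooted plane tree, and each vertex other than the root can be placed in at most $D$ ways.

For $A\subseteq G_n$, let $Z(A)=\E\prod_{h\in A}(1+t1_{S_h})$. We prove by induction on $|A|$ that, for every $g\notin A$, we have $Z(A)\ne0$ and
\begin{equation}\label{eq:induction}
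\frac{Z(A\cup\{g\})}{Z(A)}=1+\theta,\qquad\text{where }|\theta-tp_g|\le13\eta|t|p_g .
\end{equation}
Note that \eqref{eq:induction} implies $|\theta|\le2|t|p_g\le2\eta/D<\frac12$. For $A=\emptyset$ we have $\theta=tp_g$. For $A\neq\emptyset$, the induction hypothesis gives $Z(A)\ne0$.

The difference $Z(A\cup\{g\})-Z(A)$ is the sum of $t^{|J|}\pr(S_J)$ over the sets $J$ with $g\in J\subseteq A\cup\{g\}$. Group these sets by their connected component $C$ that contains $g$. Then $J\setminus C$ ranges over the subsets of $A_C=A\setminus\bigcup_{h\in C}B_2(h)$. By Lemma~\ref{lem:hps}(ii), the event $S_C$ is independent of the family $(S_h)_{h\in A_C}$. Therefore
\[
\theta=\sum_Ct^{|C|}\,\pr(S_C)\,\frac{Z(A_C)}{Z(A)},
\]
where the sum is over the clusters with $g\in C\subseteq A\cup\{g\}$.

We pass from $A$ to $A_C$ by removing at most $D|C|$ networks, one at a time. The induction hypothesis applies to each removal, so
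\[
\Big|\frac{Z(A_C)}{Z(A)}-1\Big|\le(1-2\eta/D)^{-D|C|}-1\le e^{4\eta|C|}-1 .
\]
Separating the term $C=\{g\}$ and applying Lemma~\ref{lem:joint} to the others, we find
\[
|\theta-tp_g|\le|t|p_g\Big(e^{4\eta}-1+\sum_{k\ge2}(4\eta)^{k-1}e^{4\eta k}\Big)\le|t|p_g\,(4.5\eta+8\eta),
\]
where the last step uses $\eta\le\frac1{20}$. This proves \eqref{eq:induction}.

Now build up $G_n$ one network at a time. This writes $\E(1+t)^{s_n}=Z(G_n)$ as a product of non-zero factors $1+\theta_g$, one for each $g$, where $\theta_g$ is analytic in $t$. The principal logarithm satisfies
\[
|\ln(1+\theta_g)-\theta_g|\le|\theta_g|^2\le4\eta|t|p_g/D\le\eta|t|p_g .
\]
Summing over $g$ gives a total error of at most $14\eta|t|\lambda_n\le\varepsilon_n\lambda_n|t|^2$.
\end{proof}

\subsection{Implications for Existence and Convergence}

\begin{thm}\label{thm:poisson}
Let $\Pi_n$ be a Poisson random variable with mean $\lambda_n$.
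\begin{enumerate}
\item[(i)] The variance satisfies $|\sigma^2(s_n)-\lambda_n|\le2\varepsilon_n\lambda_n$.
\item[(ii)] For every set $A$ of integers, $|\pr(s_n\in A)-\pr(\Pi_n\in A)|\le\varepsilon_n$. In particular, $(s_n-\lambda_n)/\sqrt{\lambda_n}$ converges in distribution to a standard normal random variable.
\item[(iii)] Whenever $\varepsilon_n\le1$, and so for all large $n$,
\[
e^{-(1+\varepsilon_n)\lambda_n}\le\pr(s_n=0)\le e^{-(1-\varepsilon_n)\lambda_n}.
\]
In particular, $\ln\pr(s_n=0)/c_n\to-\sqrt e$.
\item[(iv)] Let $I(x)=x\ln x-x+1$. As $n\to\infty$,
\[
\frac{\ln\pr(s_n\ge x\lambda_n)}{\lambda_n}\to-I(x)\ \text{ if }x>1,\qquad
\frac{\ln\pr(s_n\le x\lambda_n)}{\lambda_n}\to-I(x)\ \text{ if }0<x<1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The coefficient of $t^2$ in $\ln\E(1+t)^{s_n}$ is $(\sigma^2(s_n)-\lambda_n)/2$. Apply Theorem~\ref{thm:pgf} and let $t\to0$.

(ii) Each event $S_g$ is independent of the family $(S_h)_{h\notin B_2(g)}$. Under this condition, Theorem~1 of Arratia, Goldstein, and Gordon (1989) bounds the difference by $(b_1+b_2)/\lambda_n$, where
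\[
b_1=\sum_{g}\sum_{h\in B_2(g)}p_gp_h,\qquad b_2=\sum_g\sum_{h\in B_2(g)\setminus\{g\}}\pr(S_g\cap S_h).
\]
By Lemma~\ref{lem:joint}, both sums are at most $\ell_n^2q_n\lambda_n$. The normal limit follows since $\lambda_n\to\infty$.

(iii) Take $t=-1$ in Theorem~\ref{thm:pgf} and use Theorem~\ref{thm:expansion}.

(iv) For every real $y$, Theorem~\ref{thm:pgf} with $t=e^y-1$ gives $\lambda_n^{-1}\ln\E(e^{ys_n})\to e^y-1$. This limit is finite and differentiable on $\mathbb R$. By the G\"artner--Ellis theorem (Dembo and Zeitouni, 1998, Theorem~2.3.6), $s_n/\lambda_n$ obeys a large deviation principle with speed $\lambda_n$ whose rate function is the Legendre transform of the limit. That transform is $I$ on $(0,\infty)$, where it is continuous, decreasing up to $1$, and increasing thereafter.
\end{proof}

\begin{cor}
The normalized number $s_n^*$ converges to $\sqrt e$ in $L_2$. It converges to $\sqrt e$ almost surely under every coupling of the models for different $n$.
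\end{cor}

\begin{proof}
We have $\E(s_n^*)\to\sqrt e$ and $\sigma^2(s_n^*)=O(1/c_n)$, which is summable. Apply Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

\section{The Number of Strongly Stable Networks}

In this section, we show that many pairwise stable networks withstand all coalitional deviations.

\begin{defn}
A non-empty coalition $T\subseteq I_n$ can \emph{obtain} $h$ from $g$ if every link of $h\setminus g$ has both ends in $T$ and every link of $g\setminus h$ has at least one end in $T$. The network $g$ is \emph{strongly stable} if no coalition can obtain from $g$ a network that all its members strictly prefer to $g$.
\end{defn}

This is the notion of Dutta and Mutuswami (1997). Without ties it coincides with that of Jackson and van den Nouweland (2005). Let $r_n$ be the number of strongly stable networks.

Write $\deg_i(g)$ for the degree of $i$ in $g$, and $\cut_g(T)$ for the number of links of $g$ with exactly one end in $T$. A coalition of size $k$ can obtain $2^{\binom k2+\cut_g(T)}$ networks, so small cuts favor stability. Call $g$ \emph{thin} if every $T\subseteq I_n$ satisfies
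\[
\cut_g(T)\le\tfrac12k(n-k)-2\sqrt n\,\min\{k,n-k\},\qquad\text{where }k=|T| .
\]

\begin{lem}\label{lem:thin}
For large $n$, there are at least $2^{\ell_n}e^{-145n}$ thin networks.
\end{lem}

\begin{proof}
Include each link independently with probability $p=\frac12-8/\sqrt n$. We use the inequality of Hoeffding (1963): a binomial variable with $N$ trials deviates from its mean by more than $y$ in a given direction with probability at most $e^{-2y^2/N}$.

Each event $\deg_i(g)\le p(n-1)+\sqrt n$ has probability at least $1-e^{-2}$. These events are decreasing in the set of links, so they are positively correlated (Harris, 1960). They therefore all hold with probability at least $0.86^n$. A set of size $k$ spans fewer than $p\binom k2-k\sqrt n/2$ links with probability at most $e^{-n}$, so the probability that some set does so is at most $(2/e)^n\le0.74^n$.

Thus, with probability at least $0.86^n-0.74^n\ge e^{-n}$, all the degree bounds hold and no set spans so few links. Let $g$ be such a network. If $|T|=k\le n/2$, then
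\[
\cut_g(T)\le pk(n-1)+k\sqrt n-pk(k-1)+k\sqrt n=pk(n-k)+2k\sqrt n\le\tfrac12k(n-k)-2k\sqrt n .
\]
A set and its complement have the same cut, so $g$ is thin. The bound on the links spanned by $I_n$ gives $\ell_n-2|g|\le9n^{3/2}$. The probability of drawing this particular $g$ is therefore
\[
2^{-\ell_n}\Big(1-\frac{16}{\sqrt n}\Big)^{|g|}\Big(1+\frac{16}{\sqrt n}\Big)^{\ell_n-|g|}\le2^{-\ell_n}e^{16(\ell_n-2|g|)/\sqrt n}\le2^{-\ell_n}e^{144n}.
\]
Dividing $e^{-n}$ by this bound proves the lemma.
\end{proof}

\begin{thm}\label{thm:strong}
There is a constant $\alpha>0$ such that, for large $n$,
\[
(\alpha\sqrt n)^n\le\E(r_n)\le(4\sqrt n)^n
\quad\text{and}\quad
\pr\big((\alpha\sqrt n)^n\le r_n\le(4\sqrt n)^n\big)=1-O(2^{-\sqrt n/2}).
\]
In particular, a strongly stable network exists with probability tending to one.
\end{thm}

\begin{proof}
Given $g$, put $x_i=1-u_i(g)$. Conditional on $u(g)$, individual $i$ prefers any other given network to $g$ with probability $x_i$, independently across individuals and networks.

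We start with the upper bounds. Individual $i$ alone can obtain $2^{\deg_i(g)}-1$ networks other than $g$. For large $n$, at least $2^{\ell_n-1}$ networks cannot be obtained by any single individual, and the coalition $I_n$ can obtain all of them. The conditional probability that $g$ is strongly stable is therefore at most
\[
\prod_{i\in I_n}(1-x_i)^{2^{\deg_i(g)}-1}\Big(1-\prod_{i\in I_n}x_i\Big)^{2^{\ell_n-1}}
\le e^n\exp\Big(-\sum_{i\in I_n}2^{\deg_i(g)}x_i\Big)\exp\Big(-2^{\ell_n-1}\prod_{i\in I_n}x_i\Big).
\]
Let $\delta=n^{-1/2}$ and bound the last factor using $e^{-y}\le y^{\delta-1}$. Since $\int_0^\infty x^{\delta-1}e^{-ax}dx\le a^{-\delta}/\delta$ for $a>0$, the network $g$ is strongly stable with probability at most $2(e/\delta)^n2^{-(1-\delta)\ell_n}4^{-\delta|g|}$. Summing over $g$ gives
\[
\E(r_n)\le2(e/\delta)^n\big(\cosh(\delta\ln2)\big)^{\ell_n}\le2\big(e^{9/8}\sqrt n\big)^n .
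\]
As $e^{9/8}<4$, this and Markov's inequality prove the upper bounds.

For the lower bounds, define $\xi_i$ by $x_i=2^{-(n-1)/2-\xi_i}$. Call $g$ a \emph{candidate} if it is thin and
\[
\xi_1+\dots+\xi_k\in[0,\sqrt n]\ \text{ for all }k<n,\qquad\xi_1+\dots+\xi_n\in[\tfrac12\sqrt n,\sqrt n].
\]
These conditions describe a region of volume $n^{n/2}/2$ on which $|\xi_i|\le\sqrt n$ for all $i$. For large $n$, the density of $\xi$ on this region is $(\ln2)^n\prod_ix_i\ge(\ln2)^n2^{-\ell_n-\sqrt n}$.

Whether a given network $g$ is a candidate depends only on $u(g)$. The number $Y$ of candidates is thus a sum of independent indicators. By Lemma~\ref{lem:thin}, there is $\alpha>0$ such that $\E(Y)\ge2(\alpha\sqrt n)^n$ for large $n$.

Condition on $u(g)$ and suppose that $g$ is a candidate. With $k=|T|$, the probability that $g$ is not strongly stable is at most
\[
\sum_{T\ne\emptyset}2^{\binom k2+\cut_g(T)}\prod_{i\in T}x_i=\sum_{T\ne\emptyset}2^{\cut_g(T)-k(n-k)/2-\sum_{i\in T}\xi_i}.
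\]
The term $T=I_n$ is at most $2^{-\sqrt n/2}$. For the other terms, $|\xi_i|\le\sqrt n$ and $\sum_{i\in I_n}\xi_i\ge0$ imply $\sum_{i\in T}\xi_i\ge-\sqrt n\min\{k,n-k\}$. Because $g$ is thin, the whole sum is at most
\[
2^{-\sqrt n/2}+2\sum_{j\ge1}\big(n2^{-\sqrt n}\big)^j=O(2^{-\sqrt n/2}).
\]
The expected number of candidates that are not strongly stable is therefore $O(2^{-\sqrt n/2})\,\E(Y)$, which gives the lower bound on $\E(r_n)$. By Markov's inequality, there are more than $\E(Y)/4$ such candidates with probability $O(2^{-\sqrt n/2})$. By Chebyshev's inequality, $Y<3\E(Y)/4$ with probability at most $16/\E(Y)$. Outside these two events, $r_n\ge\E(Y)/2\ge(\alpha\sqrt n)^n$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:expansion} and~\ref{thm:monotone} settle the questions of HPS on the convergence, the limit, and the monotonicity of $\E(s_n^*)$. Theorem~\ref{thm:poisson} shows that, to leading order, the dependence between nearby networks affects neither the typical fluctuations nor the large deviations of $s_n$. We have not tried to optimize the error $\varepsilon_n$, and its bounds are informative only for large populations.

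For strong stability our answer is less precise. Theorem~\ref{thm:strong} determines the number of strongly stable networks up to a factor $e^{O(n)}$. We do not know whether $\E(r_n)^{1/n}/\sqrt n$ converges.

Our proofs also use independence of the utilities across individuals. It would be interesting to know which of the results survive correlation of the kind that Rinott and Scarsini (2000) study for strategic games.

\section*{References}
\begin{description}
\item[\sc Amiet, B., A. Collevecchio, M. Scarsini, and Z. Zhong (2021),] ``Pure Nash Equilibria and Best-response Dynamics in Random Games,'' \emph{Mathematics of Operations Research}, 46, 1552--1572.
\item[\sc Arratia, R., L. Goldstein, and L. Gordon (1989),] ``Two Moments Suffice for Poisson Approximations: The Chen--Stein Method,'' \emph{Annals of Probability}, 17, 9--25.
\item[\sc Baldi, P., Y. Rinott, and C. Stein (1989),] ``A Normal Approximation for the Number of Local Maxima of a Random Function on a Graph,'' in \emph{Probability, Statistics, and Mathematics}, Academic Press, 59--81.
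\item[\sc Barvinok, A. (2025),] ``Computing the Probability of Intersection,'' arXiv:2507.10329.
\item[\sc Borell, C. (1975),] ``Convex Set Functions in $d$-space,'' \emph{Periodica Mathematica Hungarica}, 6, 111--136.
\item[\sc Bullinger, M., and S. Kraiczy (2024),] ``Stability in Random Hedonic Games,'' arXiv:2406.01373.
\item[\sc Dembo, A., and O. Zeitouni (1998),] \emph{Large Deviations Techniques and Applications}, second edition, Springer.
\item[\sc Dobrushin, R.L. (1996),] ``Estimates of Semi-invariants for the Ising Model at Low Temperatures,'' \emph{American Mathematical Society Translations, Series 2}, 177, 59--81.
\item[\sc Dutta, B., and S. Mutuswami (1997),] ``Stable Networks,'' \emph{Journal of Economic Theory}, 76, 322--344.
\item[\sc Gilles, R.P. (2019),] ``Building Social Networks under Consent: A Survey,'' arXiv:1910.11693.
\item[\sc Harris, T.E. (1960),] ``A Lower Bound for the Critical Probability in a Certain Percolation Process,'' \emph{Proceedings of the Cambridge Philosophical Society}, 56, 13--20.
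\item[\sc Herings, P.J.J., A. Predtetchinski, and C. Seel (2026),] ``The Expected Number of Pairwise Stable Networks,'' arXiv:2606.23440.
\item[\sc Hoeffding, W. (1963),] ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.
\item[\sc Jackson, M.O., and A. van den Nouweland (2005),] ``Strongly Stable Networks,'' \emph{Games and Economic Behavior}, 51, 420--444.
\item[\sc Jackson, M.O., and A. Wolinsky (1996),] ``A Strategic Model of Social and Economic Networks,'' \emph{Journal of Economic Theory}, 71, 44--74.
\item[\sc Knuth, D.E. (1976),] \emph{Mariages Stables}, Les Presses de l'Universit\'e de Montr\'eal.
\item[\sc Lehmann, E.L. (1966),] ``Some Concepts of Dependence,'' \emph{Annals of Mathematical Statistics}, 37, 1137--1153.
\item[\sc Pittel, B. (1989),] ``The Average Number of Stable Matchings,'' \emph{SIAM Journal on Discrete Mathematics}, 2, 530--549.
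\item[\sc Powers, I.Y. (1990),] ``Limiting Distributions of the Number of Pure Strategy Nash Equilibria in $N$-person Games,'' \emph{International Journal of Game Theory}, 19, 277--286.
\item[\sc Rinott, Y., and M. Scarsini (2000),] ``On the Number of Pure Strategy Nash Equilibria in Random Games,'' \emph{Games and Economic Behavior}, 33, 274--293.
\item[\sc Scott, A.D., and A.D. Sokal (2005),] ``The Repulsive Lattice Gas, the Independent-set Polynomial, and the Lov\'asz Local Lemma,'' \emph{Journal of Statistical Physics}, 118, 1151--1261.
\item[\sc Zhang, R.-R. (2022),] ``Asymptotic Linearity of Binomial Random Hypergraphs via Cluster Expansion under Graph-dependence,'' arXiv:2205.10701.
\end{description}

\end{document}
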